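# Deal first, then repair: a short proof of the SD-EF1 threshold under conflict constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haviv proved that a conflict graph has a feasible SD-EF1 allocation to $\ell$ agents for every common ranking if and only if $\ell$ is at least its strong chromatic number of type 1. We give a half-page proof from the definitions. We deal the items cyclically, ignoring conflicts, and then let groups of agents redivide their items. A redivision removes the group's conflicts and only permutes the counts that determine fairness. The same argument gives Haviv's EF1 and EF[1,1] existence theorems and characterizes every finite level of his hierarchy of strong chromatic numbers.

## 1. The theorem and previous work

Let $G=(V,E)$ be a finite graph whose vertices are items. An *allocation* to $\ell$ agents is a sequence $(A_1,\dots,A_\ell)$ of disjoint, possibly empty, *bundles* with union $V$. We identify it with an $\ell$-colouring. It is *feasible* if every bundle is independent, that is, if the colouring is proper.

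Given a weak order $\succeq$ on $V$, a *top set* is a set of the form $\{y:y\succeq x\}$. An allocation is *SD-EF1* if for all agents $i,j$ there is $D\subseteq A_j$ with $|D|\le 1$ such that

$$|A_i\cap S|\ \ge\ |(A_j\setminus D)\cap S|\qquad\text{for every top set }S. \tag{1}$$

A set is *rainbow* if its vertices have distinct colours. A *$(k,r)$-partition* is a partition of $V$ into parts of size at most $k$, of which at most $r$ are *short*, meaning smaller than $k$. The graph is *strongly $(k,r)$-colourable* if for every $(k,r)$-partition it has a proper $k$-colouring with all parts rainbow. The least such positive integer $k$ is denoted $\chi_s^r(G)$. Haviv [8] introduced these variants of the strong chromatic number of Alon [2] and Fellows [4]. His main theorem is the following.

**Theorem 1** ([8, Theorem 1.1]). *Let $G$ be a graph and $\ell$ a positive integer.*

*(a) If $\ell\ge\chi_s^1(G)$, then for every weak order on $V$ there is a feasible SD-EF1 allocation to $\ell$ agents.*

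*(b) If $\ell<\chi_s^1(G)$, then for some weak order on $V$ there is none.*

The difficulty in (a) is that the hypothesis supplies colourings with $k=\chi_s^1(G)$ colours, while there are $\ell\ge k$ agents.

**The known proof.** The only earlier proof I know of is Haviv's. It prepares the theorem in four steps.

1. Strong colourability passes to induced subgraphs [8, proof of Lemma 3.4].
2. Strong colourability passes from $k$ to $k+1$ colours, and hence to $\ell$ by induction [8, Lemma 3.4]. One shrinks the parts, colours them, removes a colour class and colours the remainder. This adapts earlier monotonicity proofs such as that of Gutner and Tarsi [5].
3. SD-EF1 is restated as a counting condition on top sets [8, Lemma 4.1].
4. A structure lemma shows that the SD-EF1 allocations are exactly those that are rainbow on some sorted sequence of blocks of size $\ell$, the last possibly short [8, Lemma 4.3].

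Part (a) then combines steps 2 and 4. Part (b) uses the harder direction of step 4 and a uniqueness argument for the blocks.

**What is new.** Our proof rests on one observation: *any $k$ agents in an SD-EF1 allocation can remove their own conflicts without affecting fairness towards the other agents.* This replaces the induced-subgraph lemma, the monotonicity lemma with its induction on $\ell$, and the structure lemma. Strong colourability is used only for $G$ itself and only with $k$ colours. We keep the easy step 3 and reprove it. Section 2 is the entire proof and uses no outside result.

Section 3 extends the theorem to every $r$. This characterization for $r\ge2$ is not in [8], and it yields Theorems 1.2 and 1.3 of [8] together. An appendix, independent of the rest, proves the known degree bound behind the corollary in [8] that $3\Delta-1$ agents suffice. We do not revisit the examples or algorithms of [8].

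**Credit.** Cutting a sorted list into blocks and colouring them strongly is an idea of Equbal et al. [3], also used in [8]. The weak order in part (b) is Haviv's. Applying strong colourability to a subset of the vertices is common to the monotonicity proofs. Recolouring a few colour classes at a time is familiar from de Werra's work on balanced edge colourings [9].

## 2. Proof of Theorem 1

Say that some bundles *split $S$ evenly* if the sizes of their intersections with $S$ differ by at most one. Then:

> An allocation is SD-EF1 if and only if it splits every top set evenly.

Indeed, (1) gives $|A_i\cap S|\ge|A_j\cap S|-1$ for all $i,j$. Conversely, let $D$ consist of a best item of $A_j$, if there is one. That item lies in every top set meeting $A_j$. Deleting it lowers every nonzero count $|A_j\cap S|$ by one, which gives (1).

**Proof of (a).** Let $k=\chi_s^1(G)\le\ell$. List the items from best to worst, breaking ties arbitrarily, so that every top set is a prefix. Ignore the edges and deal the list cyclically to the $\ell$ agents. This splits every top set evenly.

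Now choose any $k$ agents and let $U$ be the union of their bundles. Write down $U$ from best to worst, followed by $V\setminus U$. Cut this list into consecutive blocks of size $k$, the last possibly short. By the definition of $k$, the graph has a proper $k$-colouring with all blocks rainbow. Give each chosen agent the items of $U$ of one colour. These $k$ bundles are now independent.

Let $S$ be a top set. Then $S\cap U$ is a prefix of the new list, so it consists of full blocks and part of at most one more block. Hence the $k$ new bundles split $S\cap U$ evenly. So did the $k$ old bundles. But up to order, there is only one way to write $|S\cap U|$ as a sum of $k$ integers differing by at most one. The numbers $|A_1\cap S|,\dots,|A_\ell\cap S|$ have therefore only been permuted, and $S$ is still split evenly among all $\ell$ agents.

Repeat until every agent has been chosen at least once. The allocation is then feasible and SD-EF1. ∎

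**Proof of (b).** Since $\ell<\chi_s^1(G)$, some $(\ell,1)$-partition $Q_1,\dots,Q_t$ has no proper $\ell$-colouring with all parts rainbow. Number the parts so that only $Q_t$ can be short. Rank $Q_1\succ\dots\succ Q_t$, with ties inside each part.

Consider any SD-EF1 allocation. For $j<t$, the top set $Q_1\cup\dots\cup Q_j$ has $j\ell$ items and is split evenly, so every agent holds exactly $j$ of them. Thus every agent holds exactly one item from each of $Q_1,\dots,Q_{t-1}$. Since $V$ is split evenly, so is $Q_t$. As $|Q_t|\le\ell$, nobody holds two of its items. All parts are therefore rainbow, and the allocation cannot be feasible. ∎

## 3. The whole hierarchy, EF1 and EF[1,1]

Using $r$ lists in place of one gives the following.

**Theorem 2.** *For a graph $G$ and positive integers $\ell,r$, the following are equivalent.*

*(i) $\ell\ge\chi_s^r(G)$.*

*(ii) Whenever $V$ is divided into at most $r$ categories, each with a weak order, there is a feasible allocation to $\ell$ agents whose restriction to each category is SD-EF1.*

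*(iii) $G$ is strongly $(\ell,r)$-colourable.*

*Proof.* For (i)⇒(ii), run the proof of (a) with $k=\chi_s^r(G)$, dealing each category separately. In a redivision, make one list for each category $C$: first $C\cap U$ from best to worst, then $C\setminus U$. Cutting each list into blocks of size $k$ gives a $(k,r)$-partition, so the required colouring exists. If $S$ is a top set of $C$, then $S\cap U$ is a prefix of the list for $C$. The counts on $S$ are again only permuted.

For (ii)⇒(iii), take an $(\ell,r)$-partition. Group its parts into at most $r$ categories, each containing at most one short part, and rank each category as in the proof of (b). That proof shows that the feasible allocation given by (ii) makes every part rainbow.

Finally, (iii)⇒(i) holds by definition. ∎

The monotonicity of strong colourability, which is the implication (i)⇒(iii), thus comes out as a by-product.

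Now let $w$ be a common additive valuation. An allocation is *EF[1,1]* if for all $i,j$ there are $D'\subseteq A_i$ and $D\subseteq A_j$, each of size at most one, with

$$w(A_i\setminus D')\ge w(A_j\setminus D).$$

The valuation is *monotone* if all item values are nonnegative or all are nonpositive. For such $w$, *EF1* is the same condition with $D'=\emptyset$ or $D=\emptyset$, respectively.

**Corollary 3** ([8, Theorems 1.2 and 1.3]). *If $\ell\ge\chi_s^2(G)$, there is a feasible EF[1,1] allocation to $\ell$ agents for every additive $w$. If $\ell\ge\chi_s^1(G)$, there is a feasible EF1 allocation to $\ell$ agents for every monotone additive $w$.*

*Proof.* Divide $V$ into categories $P$ and $N$, with $w\ge0$ on $P$ and $w\le0$ on $N$. If $w$ is monotone, take one of them empty. Rank each category by decreasing $|w|$ and apply Theorem 2.

For a subset $X$ of a category $C$,

$$|w(X)|=\int_0^\infty|X\cap S_u|\,du,\qquad S_u=\{x\in C:|w(x)|>u\},$$

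and each $S_u$ is empty or a top set of $C$. Integrate (1) for the pair $(i,j)$ on $P$ and for the pair $(j,i)$ on $N$. We obtain sets $D\subseteq A_j\cap P$ and $D'\subseteq A_i\cap N$ of size at most one with

$$w(A_i\cap P)\ge w((A_j\cap P)\setminus D),\qquad w((A_i\cap N)\setminus D')\ge w(A_j\cap N).$$

Adding these inequalities proves both claims. ∎

## Appendix: the degree bound

Haviv deduces that $3\Delta-1$ agents suffice for all three fairness notions by citing a theorem of Haxell [7]. We include a proof so that this consequence is also self-contained. The method is Haxell's alternating tree [6], with the colour swaps of Haxell [7] and Aharoni, Berger and Ziv [1]. No novelty is claimed for this appendix, and nothing above depends on it.

**Theorem 4** (Haxell). *Let $G$ have maximum degree at most $\Delta$, where $\Delta\ge1$, and let $\ell\ge3\Delta-1$. For every partition of $V$ into parts of size at most $\ell$, there is a proper $\ell$-colouring with all parts rainbow. In particular, $\chi_s^r(G)\le3\Delta-1$ for every $r$.*

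*Proof.* Add isolated vertices so that every part has size $\ell$. Below, a *colouring* is an $\ell$-colouring with all parts rainbow, not necessarily proper. Take a counterexample with the fewest edges, and let $v$ be an end of an edge. By minimality, some colouring is proper on $G-v$. Call the colour of $v$ *red*.

Given a colouring, let $\rho(x)$ denote the red vertex in the part containing $x$. A *state* is a colouring with $v$ red, together with a sequence of vertices $x_1=v,x_2,\dots,x_t$, satisfying the following conditions. Here $Y_i$ is the set of red neighbours of $x_i$.

* **(S1)** The sets $Y_1,\dots,Y_{t-1}$ are nonempty, and $x_i$ has no neighbour in $\{x_j\}\cup Y_j$ for $j<i$.
* **(S2)** For each $i\ge2$, we have $\rho(x_i)\in Y_j$ for some $j<i$. No neighbour of $\rho(x_i)$ has the colour of $x_i$, except possibly $x_j$ when $|Y_j|=1$.
* **(S3)** Every monochromatic edge contains $v$, except possibly edges at $x_t$ when $Y_t=\emptyset$.

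A state with $t=1$ exists. By (S1), the sets $Y_i$ are disjoint and avoid $v$, so there are finitely many states. Choose one whose *key* $(|Y_1|,\dots,|Y_t|,\infty)$ is lexicographically least.

*Case 1: $Y_t\ne\emptyset$.* Let $Y=Y_1\cup\dots\cup Y_t$, and let $W$ be the union of the parts meeting $Y$. Each part has exactly one red vertex, so $|W|=\ell|Y|$ and $v\notin W$. We look for a vertex $x_{t+1}\in W$ that extends the state.

Fix $j$ and put $s=|Y_j|$. Condition (S1) excludes at most $(s+1)\Delta$ neighbours of $\{x_j\}\cup Y_j$. In the parts meeting $Y_j$, condition (S2) excludes at most $s\Delta$ vertices, and at most $\Delta-1$ if $s=1$. The total is at most $s(3\Delta-1)$. This is immediate for $s=1$, and for $2\le s\le\Delta$ it follows from $s+\Delta\le s\Delta$.

Summing over $j$, at most $\ell|Y|$ vertices are excluded. This count includes $v$, which has a neighbour in $Y_1$ but lies outside $W$. So some vertex of $W$ extends the state. This lowers the key, a contradiction.

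*Case 2: $Y_t=\emptyset$.* If $t=1$, the colouring is proper by (S3), a contradiction. Otherwise $y=\rho(x_t)$ lies in $Y_j$ for some $j<t$, and $y\ne x_t$ by (S1). Swap the colours of $x_t$ and $y$, and keep only $x_1,\dots,x_j$. The vertex $v$ stays red. We check that the result is a state.

By (S1), the sets $Y_1,\dots,Y_{j-1}$ are unchanged and $Y_j$ becomes $Y_j\setminus\{y\}$. So (S1) still holds.

For $2\le i\le j$, the vertex $\rho(x_i)$ lies in $Y_1\cup\dots\cup Y_{j-1}$, so its part is untouched. It is not adjacent to $x_t$, by (S1), or to $y$, by (S3). Its neighbours therefore keep their colours, and (S2) still holds.

The vertex $x_t$ is now red and has no red neighbour. By (S2), the only possible monochromatic edge at $y$ is $yx_j$, and this can occur only if $Y_j$ has become empty. Every other monochromatic edge was monochromatic before and avoids $x_t$, so it contains $v$. Thus (S3) still holds.

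The new state has a smaller key, a contradiction. ∎

By Theorem 1(a) and Corollary 3, feasible SD-EF1, EF1 and EF[1,1] allocations therefore exist, for common preferences of the relevant kind, whenever $\ell\ge3\Delta-1$.
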